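# Continuous-time Random Walks versus Runge–Kutta Methods: An Exponential Gap in Long-time Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper compares discretization in space with discretization in time for self-adjoint diffusions in dimension $n$. We prove that a continuous-time random walk with detailed balance is second-order accurate uniformly in time, from any initial condition. The error constant is polynomial in the dimension, in local bounds on the coefficients and the stencil, and in the initial free energy. No convexity, spectral gap or mixing estimate is needed. We then prove that no stochastic Runge–Kutta method has this property, whatever its order. For each such method there is a smooth potential on the $n$-torus, with polynomially bounded derivatives, for which every numerical invariant measure has an error of order one at all step sizes from $n^{-C}$ down to $n^{-cn}$. The first proof replaces decay of the semigroup by entropy dissipation. The second shows that every Runge–Kutta method drives a spurious current in some periodic potential, and amplifies this current with a train of gears.

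# Chapter 1. Introduction

## 1.1. Motivation

In molecular and Brownian dynamics, stochastic differential equations (SDEs) are integrated for very many steps, in high dimension, and over landscapes with many wells. The step size is chosen to resolve the local features of the landscape. The usual error analysis does not justify this choice. Finite-time bounds deteriorate with the length of the simulation. Bounds that are uniform in time contain the relaxation time of the SDE, which can be exponentially large in the dimension and in the inverse temperature.

Bou-Rabee and Vanden-Eijnden [BV] advocate discretizing the generator in space and simulating the resulting jump process exactly. Long-time fidelity is one of their main reasons. However, their bound on the stationary error [BV, §4.5] involves a time integral of derivatives of the exact semigroup, so it too depends on the relaxation time. This leaves two questions.

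- Can a scheme be accurate for all time at a polynomially small step size, however slowly the SDE mixes?
- When both are stable, is a random walk really more accurate at long times than a standard integrator?

For self-adjoint diffusions we answer both questions affirmatively.

## 1.2. Main Results

We describe the results for
$$dY=-DU(Y)\,dt+\sqrt2\,dW, \tag{1.1}$$
whose invariant probability measure is $\pi\propto e^{-U}dx$.

1. **The random walk is accurate for all time (Theorem 3.6).** Suppose that $|D^jU|\le K^j$ for $1\le j\le4$. Let $X$ be the nearest-neighbor walk with spatial step size $h$ and rates $h^{-2}e^{(U(x)-U(y))/2}$. Let $\pi_h$ be its invariant law, and put $H=2+\log(1/\pi_h(x))$. If $nK^2h^2H\le1$, then
$$\sup_{t\ge0}\big|\mathbb E_xf(X_t)-\mathbb E_xf(Y_t)\big|\le C\,n^{3/2}K^2\sqrt H\;h^2\max_{0\le j\le3}K^{-j}\|D^jf\|_\infty,$$
where $C$ is an absolute constant. On a torus of side $\ell$ we have $H\le 2+U(x)-\min U+n\log(\ell/h)$. The theorem also covers $\mathbb R^n$ and multiplicative noise.

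2. **Every Runge–Kutta method drives a current (Theorem 4.3).** For every consistent stochastic Runge–Kutta method, explicit or implicit, there is a periodic potential on the line in which the numerical solution drifts. Its velocity is $J\tau^m+O(\tau^{m+1})$, where $\tau$ is the time step, $m$ is finite and $J>0$. The exact velocity is zero.

3. **Every Runge–Kutta method needs exponentially small steps (Theorem 5.4).** For every such method and all large $n$, there is a smooth potential on the $n$-torus with $K=O(n^6)$ such that
$$\pi(\cos x_1)\ge0.9\qquad\text{but}\qquad \pi_\tau(\cos x_1)=O(1/n).$$
This holds for every numerical invariant measure $\pi_\tau$ and every $\tau\in[n^{-cn},n^{-C}]$.

On the potential in item 3, the walk is therefore accurate with polynomially many jumps per unit time, while the integrator is still wrong with $n^{cn}$ steps per unit time (Corollary 5.5). Raising the order of the integrator only changes $c$.

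## 1.3. Relation to Other Works

Long-time error analysis of time integrators goes back to Talay and Tubaro [TT]. It rests on a quantitative form of ergodicity, such as bounds for a Poisson equation [MST], a logarithmic Sobolev inequality [VW], or a contractive coupling [MMS]. The same is true of recent results on Runge–Kutta methods for nonconvex potentials [YW, Ye]. Theorem 5.4 shows that this dependence cannot be replaced by polynomial dependence on local data. Lower bounds on the stationary bias that are polynomial in the dimension are proved for particular schemes in [CCLZ].

Time discretization is known to break detailed balance [SCC, KPR]. Katsoulakis, Pantazis and Rey-Bellet [KPR] estimate the resulting entropy production, and point out that the effect of stationary currents on long-time behavior is unclear. Theorems 4.3 and 5.4 address this point. The mechanism in Chapter 4 is a numerical version of the ratchet of Büttiker and Landauer [Bu, La]. The expansion in $\tau$ used there is in the spirit of weak backward error analysis [DF]. The winding curves of Chapter 5 are familiar from analog coding [VC].

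The walk we study is not new. It is a finite volume scheme of the type considered in [LMHS] and [BV, §2.3], also known as the square root approximation [LFW]. Its consistency is studied in [HKS]. Li, Liu and Wang [LLW] prove first-order long-time bounds through a spectral gap, for potentials that are strongly convex in the far field. Gap-free perturbation bounds exist for stationary laws of finite chains [OC], but they grow with the number of states, which here is exponential in $n$.

Our proof of Theorem 3.6 uses Bernstein's method [BGL] and the analyticity theorem of Liskevich and Perelmuter [LP]. It pairs two dissipation estimates, much as in bilinear Littlewood–Paley inequalities [DV].

## 1.4. Organization of Paper

- **Chapter 2** defines the two classes of schemes.
- **Chapter 3** bounds the global error of the random walk.
- **Chapter 4** finds the spurious current of a Runge–Kutta method in one dimension.
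- **Chapter 5** amplifies this current in $n$ dimensions.
- **Chapter 6** discusses the scope of the results.

# Chapter 2. Algorithms

## 2.1. Realizable Discretization of a Self-Adjoint Diffusion

Let $\Omega$ be $\mathbb R^n$ or a torus $(\mathbb R/\ell\mathbb Z)^n$. Let $E\subset\mathbb Z^n\setminus\{0\}$ be a finite set that contains the standard basis, and write $\partial_e=e\cdot D$. We consider diffusion matrices of the form
$$M(x)=\sum_{e\in E}w_e(x)\,ee^T,\qquad w_e>0.$$
The diffusion $Y$ has generator
$$Lv=\sum_{e\in E}e^{U}\partial_e\big(e^{-U}w_e\,\partial_ev\big)=\operatorname{trace}(MD^2v)+\mu\cdot Dv,\qquad \mu=-M\,DU+\operatorname{div}M .$$
Its semigroup $P_t$ is symmetric with respect to $\pi\propto e^{-U}dx$.

Let $S\subset\Omega$ be any translate of the grid $h\mathbb Z^n$, with $\ell/h$ an integer in the periodic case. The random walk $X$ on $S$ has generator
$$\boxed{\;Qv(x)=\frac1{h^2}\sum_{e\in E}\sum_{y=x\pm he}\frac{w_e(x)+w_e(y)}2\,e^{(U(x)-U(y))/2}\,\big(v(y)-v(x)\big).\;}\tag{2.1}$$
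The rates are positive and local, so $X$ can be simulated exactly as in [BV].

Add a constant to $U$ so that $\pi_h=e^{-U}$ sums to one over $S$, and define
$$c_e(x)=\tfrac12\big(w_e(x)+w_e(x+he)\big)e^{-(U(x)+U(x+he))/2},\qquad \delta_ev(x)=\frac{v(x+he)-v(x)}h,$$
$$\operatorname{div}_hJ(x)=\frac{e^{U(x)}}h\sum_{e}\big(c_e(x)J_e(x)-c_e(x-he)J_e(x-he)\big).$$
Then $Qv=\operatorname{div}_h(\delta v)$, and summation by parts gives
$$\pi_h(g\operatorname{div}_hJ)=-\sum_{x,e}c_e(x)\,\delta_eg(x)\,J_e(x).\tag{2.2}$$
In particular, $Q$ is symmetric with respect to $\pi_h$.

**Example.** For (1.1), take $E=\{e_1,\dots,e_n\}$ and $w_e=1$. If instead $M_{ii}-\sum_{j\ne i}|M_{ij}|\ge2$, put $r_{ij}=(M_{ij}^2+n^{-2})^{1/2}$ and
$$w_{e_i\pm e_j}=\tfrac12(r_{ij}\pm M_{ij})\quad(i<j),\qquad w_{e_i}=M_{ii}-\sum_{j\ne i}r_{ij}.$$
This uses $n^2$ directions. The constants in Assumption 3.1 below are then polynomial in $n$, the size of $M$, and the derivatives of $M$ and $U$.

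## 2.2. Stochastic Runge–Kutta Methods

**Definition 2.1.** A *Runge–Kutta method* consists of real numbers $(a_{ij})_{i,j\le s}$ and $(\beta_j)_{j\le s}$, and a centered Gaussian vector $(\zeta_0,\dots,\zeta_s)$, possibly degenerate. These satisfy the consistency conditions
$$\sum_j\beta_j=1,\qquad \operatorname{Var}\zeta_0=2.$$
For a force $b=-DU$, one step maps $x$ to $x'$, where
$$\boxed{\;x^{(i)}=x+\tau\sum_ja_{ij}\,b(x^{(j)})+\sqrt\tau\,\zeta_i,\qquad x'=x+\tau\sum_j\beta_j\,b(x^{(j)})+\sqrt\tau\,\zeta_0.\;}\tag{2.3}$$
Each coordinate and each step uses an independent copy of the Gaussian vector.

We always take $\tau\sup|Db|$ small, so the stage equations have a unique solution by contraction.

This class contains the Euler–Maruyama, theta and Heun methods, and Runge–Kutta samplers of arbitrarily high order. It contains unadjusted Hamiltonian Monte Carlo with a fixed number of leapfrog steps. It also contains the Leimkuhler–Matthews method [LM], after the state is shifted by half a noise increment.

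# Chapter 3. Analysis of the Random Walk

## 3.1. Assumptions

For a tensor, $|\cdot|$ denotes the Euclidean norm of its entries. In this chapter, $\lesssim$ and $O(\cdot)$ hide only absolute constants.

**Assumption 3.1.** The function $e^{-U}$ is integrable. The functions $U$ and $\log w_e$ are smooth, and each of their derivatives of positive order is bounded. There are constants $\kappa$ and $K>0$ such that:

- **(A1) Ellipticity.** $M\ge I$ and $\operatorname{trace}M\le\kappa$.
- **(A2) Regularity of the weights.** $|D^jU|\le K^j$ and $|D^j\log w_e|\le K^j$ for $j=1,2$.
- **(A3) Regularity of the coefficients.** $|D^jM|\le K^j$ and $|D^j\mu|\le K^{j+1}$ for $j=1,2,3$.

The diameter of the stencil is
$$d=h\max_{\text{signs}}\Big|\sum_{e\in E}\pm e\Big|.$$
Averaging over the signs shows that $h^2\sum_e|e|^2\le d^2$. For the nearest-neighbor walk, $d=h\sqrt n$.

Both $X_0$ and $Y_0$ have a law $\rho$ on $S$, and we set
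$$H=2+\log\sup_S(\rho/\pi_h).$$
We assume that $K^2d^2H\le1$. By rescaling space and time we take $K=1$ in all lemmas and proofs, so that $d^2H\le1$. By mollification, we take test functions to be smooth and bounded, with bounded derivatives of all orders. We write
$$G(v)=|Dv|^2+|D^2v|^2+|D^3v|^2 .$$

## 3.2. Properties of the Semigroups

**Lemma 3.1.** *We have $G(P_tv)\lesssim\sup G(v)$ for $t\le1$, and*
$$G(P_1v)\lesssim P_1|Dv|^2,\qquad |DP_1v|^2\lesssim P_1v^2.$$

*Proof.* Put $a_k=|D^kP_tv|$. By (A1), $(\partial_t-L)a_0^2\le-2a_1^2$. For $k=1,2,3$, differentiate the Kolmogorov equation $k$ times. By (A1), (A3) and the Cauchy–Schwarz inequality,
$$(\partial_t-L)a_k^2\le-2a_{k+1}^2+Ca_k(a_1+\dots+a_{k+1})\le-a_{k+1}^2+C'(a_1^2+\dots+a_k^2).$$
Hence each of the functions
$$F=a_1^2+a_2^2+a_3^2,\qquad F=a_1^2+\tfrac t2a_2^2+\tfrac{t^2}4a_3^2,\qquad F=a_0^2+ta_1^2$$
satisfies $(\partial_t-L)F\le CF$ for $t\le1$. Itô's formula gives $F_t\le e^{Ct}P_tF_0$, which yields the three bounds. ∎

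**Lemma 3.2.** *Let $p\ge2$, with conjugate exponent $p'$. For $t>0$, the time derivative of a symmetric Markov semigroup has norm at most $\sqrt p/t$ on $L^p$ and on $L^{p'}$.*

*Proof.* On both spaces the semigroup extends to an analytic semigroup of contractions in the sector $|\arg z|<\theta$, where $\theta=\arccos|1-2/p|$. This is [LP, Corollary 3.2]; see also [HKV, Theorem 1]. Cauchy's estimate bounds the derivative by $1/(t\sin\theta)$, and $\sin\theta=2\sqrt{p-1}/p\ge p^{-1/2}$. ∎

Let $g_s$ be the density of $X_s$ with respect to $\pi_h$, and let
$$I(s)=\sum_{x,e}c_e(x)\big(\delta_e\sqrt{g_s}(x)\big)^2.$$

**Lemma 3.3.** *With $p=H$, we have*
$$\|g_s\|_{L^{p'}(\pi_h)}\lesssim1,\qquad\|\partial_sg_s\|_{L^1(\pi_h)}\lesssim\frac{\sqrt H}s,\qquad\int_0^\infty I(s)\,ds\le\frac H4 .$$

*Proof.* By symmetry, $g_s=e^{sQ}g_0$. Since $\|g_0\|_1=1$, we have $\|g_0\|_{p'}\le\|g_0\|_\infty^{1/p}\le\exp(1)$. Contractivity and Lemma 3.2 give the first two bounds.

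By (2.2) and the inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$, the entropy $\pi_h(g_s\log g_s)$ decreases at rate at least $4I(s)$. It is nonnegative and initially at most $H$. ∎

## 3.3. Generator Accuracy

A pointwise bound on $Q-L$ would accumulate in time. Instead we express the truncation error as a small flux plus a small change of clock.

Let $\xi=h\sum_e\xi_e\,e$, where the $\xi_e$ are independent and uniform on $[-\frac12,\frac12]$. Then $\mathbb E\xi=0$ and $|\xi|\le d/2$. For $x\in\Omega$, define
$$1+\psi(x)=\mathbb E\,e^{U(x)-U(x+\xi)},\qquad\Lambda v(x)=\frac{\mathbb E\,[e^{-U(x+\xi)}v(x+\xi)]}{\mathbb E\,e^{-U(x+\xi)}}.$$
For the nearest-neighbor walk, $\Lambda v$ is the $\pi$-average of $v$ over a cell.

**Lemma 3.4.** *We have $|\psi|\lesssim d^2$ and $1+\psi\ge\frac12$, as well as*
$$|\Lambda v-v|\lesssim d^2\sup G(v)^{1/2},\qquad\|\Lambda v\|_{L^p(\pi_h)}\lesssim\|v\|_{L^p(\pi)}\quad(p\ge1).$$
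*Moreover, on $S$,*
$$Q\Lambda v=(1+\psi)\Lambda Lv+\operatorname{div}_hJ,\tag{3.1}$$
*where*
$$|J_e(x)|\lesssim d^2|e|\,\big(\Lambda G(v)(x)+\Lambda G(v)(x+he)\big)^{1/2}.\tag{3.2}$$

*Proof.* The bounds on $\psi$ and $\Lambda v-v$ follow from Taylor's formula, (A2) and $\mathbb E\xi=0$. Since $E$ contains the standard basis, $h^n\sum_{x\in S}\mathbb E\varphi(x+\xi)=\int_\Omega\varphi$ for $\varphi\ge0$. Apply this to $e^{-U}|v|^p$ and to $e^{-U}$, and use $|\Lambda v|^p\le\Lambda|v|^p$, to get the $L^p$ bound.

*Step 1: Identify the flux.* Fix $x$ and $e$. Put $z=x+he/2$, $\xi'=\xi-h\xi_ee$, and
$$F_e(x)=\mathbb E\,(e^{-U}w_e\partial_ev)(z+\xi').$$
Integrating over $\xi_e$ gives
$$\mathbb E\,\partial_e(e^{-U}w_e\partial_ev)(x+\xi)=\frac{F_e(x)-F_e(x-he)}h.$$
Thus $(1+\psi)\Lambda Lv=\operatorname{div}_h(F/c)$, and (3.1) holds with $J_e=\delta_e\Lambda v-F_e/c_e$.

*Step 2: Collect local inequalities.* Let $\|\cdot\|$ be the $L^2$ norm for the law of $z+h\sigma e+\xi'$, with $\sigma$ independent and uniform on $[-1,1]$. This law is the average of the laws of $x+\xi$ and $x+he+\xi$. Put $\mathcal N=\|G(v)^{1/2}\|$, so that
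$$\mathcal N^2\lesssim\Lambda G(v)(x)+\Lambda G(v)(x+he).$$
For $y$ on the segment $[x,x+he]$ and any smooth $\varphi$,
$$\mathbb E\varphi(y+\xi)^2\le2\|\varphi\|^2,\qquad \mathbb E\varphi(z+\xi')^2\lesssim\|\varphi\|^2+\|D\varphi\|^2.$$
The second bound is the one-dimensional trace inequality in $\sigma$. The Poincaré inequality on the unit cube gives
$$\operatorname{Var}\varphi(y+\xi)\le h^2\sum_{e'\in E}\mathbb E(\partial_{e'}\varphi)^2(y+\xi)\le d^2\,\mathbb E|D\varphi(y+\xi)|^2,$$
and the same holds with $\xi'$ in place of $\xi$.

Now take $\varphi=\partial_ev$ and $\bar\varphi=\mathbb E\varphi(z+\xi')$. Each of $\|\varphi\|$, $\|D\varphi\|$ and $\|D^2\varphi\|$ is at most $|e|\mathcal N$. We show that both terms of $J_e(x)$ equal $\bar\varphi+O(d^2|e|\mathcal N)$.

*Step 3: Estimate the exact flux.* Put $\omega=e^{-U}w_e/c_e(x)$. By (A2), $\omega(z)=1+O(d^2)$, and $D\omega$ and $D^2\omega$ are $O(1)$ within distance $d$ of $z$. Hence $\omega(z+\xi')$ has mean $1+O(d^2)$ and variance $O(d^2)$. By Step 2,
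$$\frac{F_e(x)}{c_e(x)}=\bar\varphi\,\mathbb E\omega(z+\xi')+\operatorname{Cov}\big(\omega(z+\xi'),\varphi(z+\xi')\big)=\bar\varphi+O(d^2|e|\mathcal N).$$

*Step 4: Estimate the numerical flux.* The quotient $\delta_e\Lambda v(x)$ is the average over the segment of
$$\partial_e\Lambda v=\Lambda\varphi-\big[\Lambda(v\,\partial_eU)-\Lambda v\,\Lambda\partial_eU\big].$$
The bracket is a covariance under a law comparable to that of $y+\xi$. By Step 2 and (A2), it is $O(d\mathcal N\cdot d|e|)$.

Similarly, $\Lambda\varphi(y)-\mathbb E\varphi(y+\xi)$ is the covariance of $\varphi$ with a weight $1+O(d)$, so it is $O(d^2|e|\mathcal N)$. Finally, the average of $\mathbb E\varphi(y+\xi)$ over the segment is
$$\int_{-1}^1(1-|\sigma|)\,\mathbb E\varphi(z+h\sigma e+\xi')\,d\sigma=\bar\varphi+O(d^2\|D^2\varphi\|),$$
because the term linear in $\sigma$ integrates to zero. This proves (3.2). ∎

## 3.4. Global Error Analysis

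The next lemma is an approximate Dynkin formula whose error has no explicit dependence on the length of the time interval.

**Lemma 3.5.** *Let $(\varphi_r)_{0\le r\le T}$ be a smooth family of test functions satisfying*
$$|\varphi_r|\le1,\qquad\|\partial_r\varphi_r\|_{L^H(\pi)}\lesssim\sqrt H/r,\qquad G(\varphi_r)\lesssim\Gamma_r\lesssim1$$
*for some functions $\Gamma_r\ge0$. Put $A=\int_0^T\mathbb E\,\Lambda\Gamma_{T-s}(X_s)\,ds$. Then*
$$\begin{aligned}\mathbb E\Lambda\varphi_0(X_T)-\mathbb E\Lambda\varphi_T(X_0)={}&\int_0^T\mathbb E\big[(1+\psi)\Lambda(L-\partial_r)\varphi_{T-s}\big](X_s)\,ds\\&+O\big(d^2\sqrt{\kappa H}\,(1+\sqrt A)\big).\end{aligned}$$

*Proof.* Differentiate $\mathbb E\Lambda\varphi_{T-s}(X_s)$ in $s$ and use (3.1). The error term is
$$\int_0^T\pi_h\big(g_s\,\psi\,\Lambda\partial_r\varphi_{T-s}\big)\,ds+\int_0^T\pi_h(g_s\operatorname{div}_hJ^s)\,ds,$$
where $J^s$ is the flux associated with $\varphi_{T-s}$.

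*Step 1: Bound the clock error.* On $[0,T/2]$ use Hölder's inequality with $p=H$. By Lemmas 3.3 and 3.4, the integrand is $O(d^2\sqrt H/T)$.

On $[T/2,T]$ integrate by parts in $s$. The boundary terms are $O(d^2)$, and the new integrand is $O(d^2\|\partial_sg_s\|_1)=O(d^2\sqrt H/T)$. The first integral is therefore $O(d^2\sqrt H)$.

*Step 2: Bound the flux error.* Put $a=(\Lambda\Gamma_{T-s})^{1/2}\lesssim1$. For either endpoint $y$ of the edge $(x,x+he)$,
$$|\delta_eg_s(x)|\le2\sqrt{g_s(y)}\,|\delta_e\sqrt{g_s}(x)|+h\,|\delta_e\sqrt{g_s}(x)|^2,\qquad c_e(x)\lesssim\pi_h(y)\,w_e(y).$$
By (3.2), $|J^s_e(x)|\lesssim d^2|e|\,(a(x)+a(x+he))$. In each of these two terms, choose $y$ to be the point where $a$ is evaluated. Recall that $\sum_ew_e|e|^2=\operatorname{trace}M\le\kappa$ and $h|e|\le d$. Then (2.2) and the Cauchy–Schwarz inequality give
$$|\pi_h(g_s\operatorname{div}_hJ^s)|\lesssim d^2\sqrt{\kappa\,I(s)\,\mathbb E\,a(X_s)^2}+d^3I(s).$$
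By Lemma 3.3, the time integral is $O(d^2\sqrt{\kappa HA}+d^3H)$. Finally, $d^3H\le d^2\sqrt H$. ∎

**Theorem 3.6 (Accuracy for All Time).** *Suppose that Assumption 3.1 holds and $K^2d^2H\le1$. Then, for every $f\in C_b^3(\Omega)$,*
$$\sup_{t\ge0}\big|\mathbb Ef(X_t)-\mathbb Ef(Y_t)\big|\le C\,K^2d^2\sqrt{\kappa H}\,\max_{0\le j\le3}K^{-j}\|D^jf\|_\infty,$$
*where $C$ is an absolute constant.*

*Proof.* Take $K=1$ and normalize the maximum to one. Put $\eta=d^2\sqrt{\kappa H}$. We may assume $\eta\le1$, since the left side is at most two. Fix $t$, set $u_r=P_rf$, and define
$$\Gamma_r=1\quad(r<1),\qquad\Gamma_r=P_1|Du_{r-1}|^2\quad(r\ge1).$$
Lemma 3.1 gives $|Du_r|\lesssim1$ for all $r$, and then $G(u_r)\lesssim\Gamma_r\lesssim1$.

We claim that
$$A=\int_0^t\mathbb E\,\Lambda\Gamma_{t-s}(X_s)\,ds\lesssim1.\tag{3.3}$$
This is clear for $t\le1$. For $t>1$, put $T=t-1$ and $\varphi_r=P_1(u_r^2)$. Then
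$$(L-\partial_r)\varphi_r=2P_1(Du_r\cdot MDu_r)\ge2\Gamma_{r+1},\qquad G(\varphi_r)\lesssim P_1|D(u_r^2)|^2\le4\Gamma_{r+1}.$$
Also $\partial_r\varphi_r=2P_1(u_r\partial_ru_r)$ has $L^H(\pi)$ norm at most $2\sqrt H/r$, by Lemma 3.2. So Lemma 3.5 applies with the functions $\Gamma_{r+1}$, for which the integral in that lemma equals $A-1$. Since $|\varphi_r|\le1$ and $1+\psi\ge\frac12$, it gives
$$A-1\lesssim1+\eta(1+\sqrt A).$$
As $A$ is finite and $\eta\le1$, the claim follows.

Now apply Lemma 3.5 with $T=t$ and $\varphi_r=u_r$. Here $(L-\partial_r)u_r=0$, so (3.3) gives
$$|\mathbb E\Lambda f(X_t)-\mathbb E\Lambda u_t(X_0)|\lesssim\eta .$$
By Lemma 3.4, removing $\Lambda$ from both terms costs $O(d^2)$. Since $\mathbb Eu_t(X_0)=\mathbb Ef(Y_t)$, the proof is complete. ∎

# Chapter 4. Runge–Kutta Methods in 1D

Fix a Runge–Kutta method. From now on, constants may depend on it. We apply it on the line to the force $\varepsilon b$, where $b=-V'$ and $V$ is a real trigonometric polynomial of period $2\pi$. Let $\mathcal P$ be the transition operator.

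We seek a constant $J$ and a periodic function $u$ of mean zero such that
$$\tau^{-1}(\mathcal P-I)(x+u)=J.\tag{4.1}$$
Here $J$ plays the role of the mean velocity. It will be enough to solve (4.1) in formal power series.

## 4.1. Two Expansions of the Velocity

**Expansion in $\tau$.** For bounded $\varepsilon$ and small $\tau$, the output of (2.3) is a smooth function of $(x,\varepsilon,\tau,\sqrt\tau\zeta)$ with bounded derivatives. Odd Gaussian moments vanish, so Taylor's formula gives an asymptotic expansion
$$\tau^{-1}(\mathcal P-I)\sim\sum_{j\ge0}\tau^jL_j^\varepsilon,\qquad L_0^\varepsilon=\partial^2+\varepsilon b\,\partial=e^{\varepsilon V}\partial\,e^{-\varepsilon V}\partial .$$
The $L_j^\varepsilon$ are differential operators that annihilate constants. Their coefficients are periodic in $x$ and polynomial in $\varepsilon$.

For smooth periodic $g$, the equation $L_0^\varepsilon u+g=c$ has a unique solution $(u,c)$ with $u$ periodic of mean zero. The constant $c$ is the average of $g$ with weight $e^{-\varepsilon V}$, and $u$ is found by two integrations. Hence (4.1) has a formal solution
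$$u=\sum_j\tau^ju_j^\varepsilon,\qquad J=\sum_j\tau^jJ_j(\varepsilon),$$
whose coefficients are analytic in $\varepsilon$. We have $J_0=0$, because $b\,e^{-\varepsilon V}$ has mean zero.

**Expansion in $\varepsilon$.** For any $\tau>0$, iterating the stage equations gives a formal series $\mathcal P=\sum_i\varepsilon^i\mathcal P_i$ with $\mathcal P_0=e^{\tau\partial^2}$. For $i\ge1$, the operator $\mathcal P_i$ annihilates constants. It maps $x$, and every trigonometric polynomial, to a trigonometric polynomial whose coefficients are entire in $\tau$ and vanish at $\tau=0$.

The operator $\tau^{-1}(\mathcal P_0-I)$ multiplies the Fourier mode $k\neq0$ by $(e^{-\tau k^2}-1)/\tau$. This factor is analytic and nonzero near $[0,\infty)$. So (4.1) also has a formal solution
$$\hat u=\sum_i\varepsilon^i\hat u_i(\tau),\qquad \hat J=\sum_i\varepsilon^i\hat J_i(\tau),$$
where the $\hat u_i$ are trigonometric polynomials and all coefficients are analytic near $\tau\in[0,\infty)$.

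**Comparison.** As a double power series in $(\varepsilon,\tau)$, the solution of (4.1) is unique, since the leading operator is $\partial^2$. Therefore
$$\text{the Taylor coefficients of }\hat J_3\text{ at }\tau=0\text{ are the }\varepsilon^3\text{ coefficients of the }J_j(\varepsilon).\tag{4.2}$$
By analyticity, a nonzero value of $\hat J_3$ at any one step size forces a nonzero current at some finite order in $\tau$.

## 4.2. The Cubic Term

Dividing $x$ by $\sqrt\tau$ turns the step size into one and multiplies all frequencies by $\sqrt\tau$. To find $b$ and $\tau$ with $\hat J_3(\tau)\ne0$, we may thus take $\tau=1$ and allow any period. We choose
$$b(x)=2\sum_{a=1}^3\cos(k_ax),\qquad(k_1,k_2,k_3)=\big(R-\tfrac k2,\,-R-\tfrac k2,\,k\big),$$
where $k>0$ and $R/k$ is an integer larger than three. Among the frequencies $\pm k_a$, the only triples that sum to zero are the permutations of $\pm(k_1,k_2,k_3)$.

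Label stage $i$ of step $l$ by the index $\nu=(l,i)$. Let $B_\nu$ be the position of this stage when the force is zero. Thus $B_\nu$ is the initial point plus $\sum_{l'<l}\zeta_0^{(l')}+\zeta_i^{(l)}$. With the force present, the stages satisfy
$$x_\nu=B_\nu+\varepsilon\sum_\mu A_{\nu\mu}\,b(x_\mu),\qquad A_{(l,i),(l',j)}=\begin{cases}\beta_j&l'<l,\\ a_{ij}&l'=l,\\0&l'>l.\end{cases}\tag{4.3}$$
We write $\beta_\nu=\beta_i$.

**Lemma 4.1.** *We have $\hat J_3=-2\Sigma$, where*
$$\Sigma=\sum_{(p,q,r)}\sum_{\nu,\mu,\lambda}\beta_\nu\Big(A_{\nu\mu}A_{\mu\lambda}\,pq+\tfrac12A_{\nu\mu}A_{\nu\lambda}\,p^2\Big)\,e^{-\frac12\operatorname{Var}(pB_\nu+qB_\mu+rB_\lambda)}.\tag{4.4}$$
*Here $(p,q,r)$ runs over the permutations of $(k_1,k_2,k_3)$, the index $\nu$ runs over step $0$, and $\mu,\lambda$ run over all steps $l\le0$.*

*Proof.* The $\varepsilon^3$ coefficient of $\mathcal P^l\hat u$ is a sum of products
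$$\mathcal P_0^{l_0}\mathcal P_{i_1}\mathcal P_0^{l_1}\cdots\mathcal P_{i_t}\mathcal P_0^{l_t}\hat u_j,\qquad t\le3.$$
Each product decays geometrically in $l_1+\dots+l_t$, because $\mathcal P_i$ annihilates constants for $i\ge1$ and $\mathcal P_0$ contracts the other modes. So this coefficient is bounded in $l$. Apply $\mathcal P^l$ to (4.1) and average over $l$. It follows that $\hat J_3$ is the Cesàro limit of the $\varepsilon^3$ coefficient of the mean displacement in step $l$.

Start the chain uniformly over a period, and relabel the current step as step $0$. By (4.3), the $\varepsilon^3$ coefficient of its displacement is
$$\sum_{\nu,\mu,\lambda}\beta_\nu\Big(A_{\nu\mu}A_{\mu\lambda}\,b'(B_\nu)b'(B_\mu)b(B_\lambda)+\tfrac12A_{\nu\mu}A_{\nu\lambda}\,b''(B_\nu)b(B_\mu)b(B_\lambda)\Big).$$
Averaging over the initial point keeps only the triples of frequencies that sum to zero. The Gaussian expectation then gives a partial sum of $-2\Sigma$.

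It remains to check absolute convergence. Let $\Delta$ be the distance between the earliest and the latest of the steps of $\nu,\mu,\lambda$. At least $\Delta-2$ intermediate steps contain none of these indices. Each of them contributes an independent term $\pm k_a\zeta_0^{(l)}$ to $pB_\nu+qB_\mu+rB_\lambda$. Hence
$$\operatorname{Var}(pB_\nu+qB_\mu+rB_\lambda)\ge2k^2(\Delta-2),\tag{4.5}$$
and the series converges absolutely. ∎

The next lemma has a physical explanation. A method samples a rapidly oscillating force at finitely many points, and so perceives it as extra noise. The frequencies $k_1$ and $k_2$ therefore create a temperature profile of wave number $k$, which interacts with the slow force to produce a current.

**Lemma 4.2.** *If $k$ is small enough and $R$ is then large enough, $\Sigma\ne0$.*

*Proof.* Call two indices *twins*, and write $\nu\sim\mu$, if $B_\nu=B_\mu$ almost surely. This is an equivalence relation, invariant under shifts of the step number. Twins lie in the same step or in adjacent steps, since any intermediate step would contribute an independent copy of $\zeta_0$.

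*Step 1: Let $R\to\infty$.* In a term of (4.4), write $B_a$ for the variable that carries $k_a$. The variance in the exponent is that of
$$R(B_1-B_2)+k\big(B_3-\tfrac12(B_1+B_2)\big).$$
It is a sum of contributions from the individual steps. The part of either bracket that comes from one step belongs to a fixed finite set of linear forms in $\zeta$. So if the indices carrying $k_1$ and $k_2$ are not twins, the variance is at least $cR^2$ for large $R$. Together with (4.5), this shows that the sum of all such terms tends to zero.

In the remaining terms, the exponential equals $\exp(-\frac12k^2\operatorname{Var}(B_3-B_1))$ and does not depend on $R$. Hence
$$\Sigma=\Pi_k(R)+o(1)\qquad(R\to\infty)$$
for a polynomial $\Pi_k$. A nonzero polynomial does not tend to zero at infinity, so it suffices to show that $\Pi_k(0)\ne0$.

*Step 2: Let $k\to0$.* In $\Pi_k(0)$, the prefactors are evaluated at $(k_1,k_2,k_3)=k(-\frac12,-\frac12,1)$. Each term is $O(k^2)$. We may thus discard the finitely many terms in which the index carrying $k_3$ is within three steps of the twins.

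At a distance of $l$ steps, $\operatorname{Var}(B_3-B_1)=2l+O(1)$, and
$$k^2\sum_{l>3}e^{-k^2(l+O(1))}\longrightarrow1 .$$
Summing over the stage of the distant index gives the factor $\sum_j\beta_j=1$. Define
$$\alpha=\sum_{\nu\text{ in step }0}\ \sum_{\mu\sim\nu}\beta_\nu A_{\nu\mu},\qquad\vartheta=\sum_{\nu\text{ in step }0}\ \sum_{\mu\sim\nu}\beta_\nu\beta_\mu .$$
There are two cases.

- *The distant index is earlier than the twins.* Then $\nu$ is one of the twins. In the first term of (4.4) the distant index must be $\lambda$. There are two permutations, each with $pq=k^2/4$, and they contribute $\alpha/2$. In the second term there are four permutations, each with $p^2/2=k^2/8$, and they contribute $\alpha/2$.
- *The distant index is later than the twins.* Then it is $\nu$, and there are two permutations. The first term has $pq=-k^2/2$ and contributes $-\alpha$. The second has $p^2/2=k^2/2$ and contributes $\vartheta$.

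The terms in $\alpha$ cancel, so $\Pi_k(0)\to\vartheta$.

*Step 3: Show that $\vartheta>0$.* Call stages $i$ and $j$ equivalent if $(0,i)\sim(l,j)$ for some integer $l$. This $l$ is unique. Otherwise shift invariance and transitivity would produce twins arbitrarily far apart. Therefore
$$\vartheta=\sum_{\text{classes}}\Big(\sum_{i\in\text{class}}\beta_i\Big)^2\ge\frac1s,$$
because there are at most $s$ classes and $\sum_i\beta_i=1$. ∎

## 4.3. The Spurious Current

**Theorem 4.3 (Spurious Current).** *For every Runge–Kutta method there are a trigonometric polynomial $V$, an integer $m\ge1$, a constant $J>0$, and smooth $2\pi$-periodic functions $u_0,\dots,u_m$ with the following property. For the force $-V'$, the function $F_\tau(x)=x+\sum_{j\le m}\tau^ju_j(x)$ satisfies*
$$\mathcal PF_\tau-F_\tau=J\tau^{m+1}+O(\tau^{m+2})\tag{4.6}$$
*uniformly on $\mathbb R$ as $\tau\to0$.*

*Proof.* By Lemmas 4.1 and 4.2, the analytic function $\hat J_3$ is not identically zero for some $V$. By (4.2), some $J_j(\varepsilon)$ is not identically zero. Choose $\varepsilon$ at which it does not vanish, and let $m\ge1$ be the least index with $J_m(\varepsilon)\ne0$.

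Replace $V$ by $\varepsilon V$, and truncate the expansion in $\tau$ at order $m$. This gives (4.6) with $J=J_m(\varepsilon)$. Replacing $V(x)$ by $V(-x)$ reverses the sign of $J$, so we may take $J>0$. ∎

# Chapter 5. Runge–Kutta Methods in nD

## 5.1. A Train of Gears

Regard the coordinates of $(\mathbb R/2\pi\mathbb Z)^n$ as the angles of $n$ gears, each turning $n$ times faster than the previous one. We put the potential $V$ of Theorem 4.3 on the fastest gear and a restoring force on the slowest. The mechanical advantage is
$$N=n^{n-1}.$$
Throughout this chapter $n$ is large, and constants are independent of $n$ and $\tau$.

Let $v=(1,n,\dots,n^{n-1})$, and define linear forms on $\mathbb R^n$ by
$$\varphi_i=x_{i+1}-nx_i\quad(1\le i<n),\qquad\theta=\frac{N\,v\cdot x}{|v|^2}.$$
Then $D\varphi_i\perp D\theta$, and $\gamma=|D\theta|^2$ lies in $[\frac12,1]$. The Gram matrix of the $D\varphi_i$ is tridiagonal, with $1+n^2$ on the diagonal and $-n$ beside it. Its eigenvalues are at least $(n-1)^2$.

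From the identity $x_j=n^{j-n}x_n-\sum_{i\ge j}n^{j-i-1}\varphi_i$ we obtain
$$\theta=x_n-\sum_ic_i\varphi_i,\qquad\frac\theta N=x_1-\sum_ic_i'\varphi_i,\tag{5.1}$$
where
$$c_i=\frac N{|v|^2}\sum_{j\le i}n^{2j-i-2}\le2n^{i-n-1},\qquad c_i'=\frac{c_i}N-n^{-i}.$$
In particular, $\sum_i(|c_i|+|c_i'|)=O(1/n)$.

Fix a smooth $2\pi$-periodic function $\sigma$ with $\sigma(y)=y$ for $|y|\le\frac12$. Let $B$ be a constant, chosen below. Define $U=\mathcal W+U_1$ on the torus by
$$\boxed{\begin{aligned}\mathcal W&=n^4\sum_{i<n}(1-\cos\varphi_i),\\ U_1&=V\Big(x_n-\sum_ic_i\sigma(\varphi_i)\Big)-B\cos\Big(x_1-\sum_ic_i'\sigma(\varphi_i)\Big).\end{aligned}}\tag{5.2}$$
This potential is smooth and does not depend on $\tau$. It satisfies $|DU_1|=O(1)$, and $|D^jU|\le C_jn^{5+j}$ for every $j\ge0$.

By (5.1), in the tube $\mathcal T=\{x\in\mathbb R^n:\max_i|\varphi_i|\le\frac12\}$ the variables separate:
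$$U=\mathcal W+V(\theta)-B\cos(\theta/N).\tag{5.3}$$

**Lemma 5.1.** *One can choose $B$, independently of $n$, so that $\pi(\cos x_1)\ge0.9$ for large $n$.*

*Proof.* The map $x\mapsto(x_1,\varphi_1,\dots,\varphi_{n-1})$ is an automorphism of the torus. Given the $\varphi_i$, the variable $y=x_1-\sum_ic_i'\sigma(\varphi_i)$ has a density proportional to $\exp(B\cos y-V(Ny+\text{const}))$. Since $V$ is bounded, the conditional mean of $\cos y$ is at least $0.95$ for a suitable constant $B$. Finally, $x_1-y=O(1/n)$. ∎

## 5.2. Confinement to the Tube

Apply the method to (1.1) with the potential (5.2), and write $L=\Delta-DU\cdot D$. By (2.3), every stage and the output lie within $O(\tau n^6+\sqrt\tau\max_i|\zeta_i|)$ of $x$. Taylor's formula then gives
$$\mathbb E\chi(x')-\chi(x)=\tau L\chi(x)+O\big(\tau^{3/2}n^{C}\|\chi\|\big).\tag{5.4}$$
Here $C$ is an absolute constant, and $\|\chi\|$ bounds the first three derivatives of $\chi$ on all the segments $[x,x']$ that can occur.

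We assume from now on that $\tau\le n^{-C_0}$, where $C_0$ is a sufficiently large absolute constant. The chain is then a Feller chain on a compact space, so it has an invariant probability measure. Let $\pi_\tau$ be any such measure.

**Lemma 5.2.** *We have $\pi_\tau(\mathcal W>n^3)=O(1/n)$.*

*Proof.* The test functions below have polynomially bounded derivatives, with absolute exponents. Invariance and (5.4) therefore give $|\pi_\tau(L\chi)|\le1$ for each of them.

Put $s_i=\sin\varphi_i$, with $s_0=s_n=0$, and $|s|^2=\sum_is_i^2$. The bounds on the Gram matrix give
$$|D\mathcal W|^2\ge n^8(n-1)^2|s|^2,\qquad\Delta \mathcal W\le2n^7.\tag{5.5}$$
Since $L\mathcal W\le\Delta \mathcal W-\frac12|D\mathcal W|^2+O(1)$, testing with $\mathcal W$ yields
$$\pi_\tau(|s|^2)=O(n^{-3}).\tag{5.6}$$

It remains to exclude angles $\varphi_i$ near $\pi$. Let $\chi$ be the periodic function for which $\chi(\pi+y)$ equals $(n^{-4}+y^2)^{1/2}$ times a fixed smooth cutoff. The cutoff is one for $|y|\le\frac12$ and zero for $1\le|y|\le\pi$. Then $\chi'=O(1)$, and
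$$L\chi(\varphi_i)=(1+n^2)(\chi''-n^4\chi's_i)+n^5\chi'\,(s_{i-1}+s_{i+1})+O(n|\chi'|).$$
Write $\varphi_i=\pi+y$ and $z=n^2y$. For $|y|\le\frac12$,
$$\chi''-n^4\chi's_i\ge n^2\Big((1+z^2)^{-3/2}+\frac{z^2}{2\sqrt{1+z^2}}\Big)\ge cn^2,$$
and $n^5|s_{i\pm1}|\le\frac c4n^4+Cn^6s_{i\pm1}^2$. For $\frac12<|y|<1$, every term is $O(n^6)$ and $s_i^2$ is bounded below. Hence, everywhere,
$$L\chi(\varphi_i)\ge c'n^4\,\mathbf 1_{\{|y|\le1/2\}}-Cn^6\,(s_{i-1}^2+s_i^2+s_{i+1}^2).$$
Integrate against $\pi_\tau$, sum over $i$, and use (5.6). The probability that some $\varphi_i$ is within $\frac12$ of $\pi$ is then $O(1/n)$.

By (5.6) we also have $|s|^2\le1/n$ outside a set of probability $O(n^{-2})$. Outside both exceptional sets all $\cos\varphi_i$ are positive, so $\mathcal W\le n^4|s|^2\le n^3$. ∎

Every point of the torus with $\mathcal W\le n^3$ has a lift to $\mathcal T$, obtained by choosing the lifts of $x_2,\dots,x_n$ in turn.

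**Lemma 5.3.** *Start the method on $\mathbb R^n$ from a point of $\mathcal T$ with $\mathcal W\le n^3$. With probability $1-O(1/n)$, all iterates and stages of the first $n^{2n}$ steps lie in $\mathcal T$.*

*Proof.* In one step, the event $\max_i|\zeta_i|>n$ has probability at most $e^{-cn^2}$. At a total cost of $n^{2n}e^{-cn^2}$ in probability, we may condition the noise of every step on the complement of this event. The conditioned noise is symmetric, and its covariance changes by $O(e^{-c'n^2})$. So (5.4) remains valid with an additional error $O(\tau e^{-c'n^2}n^C\|\chi\|)$.

Let $\mathcal G=\{x\in\mathcal T:\mathcal W\le n^4/100\}$. On $\mathcal G$ we have $|\varphi_i|\le0.15$. A step from $\mathcal G$ therefore has its stages and output in $\mathcal T$, and $\mathcal W$ varies by at most one along it.

Put $Z=e^{\mathcal W/2}$. By (5.3), (5.5) and the bound $\mathcal W\le n^4|s|^2$, we have on $\mathcal G$
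$$\frac{LZ}Z=\tfrac12\Delta \mathcal W-\tfrac14|D\mathcal W|^2\le n^7-\tfrac14n^4(n-1)^2\,\mathcal W.$$
The right side is at most $-1$ when $\mathcal W\ge5n$. Along a step, the first three derivatives of $Z$ are at most $n^CZ(x)$. Thus, for $x\in\mathcal G$,
$$\mathbb EZ(x')\le Z(x)+\tau\big(LZ(x)+Z(x)\big)\le Z(x)+e^{3n}.$$
The chain can leave $\mathcal G$ only by reaching $Z>e^{n^4/200}$. By optional stopping, the probability that this happens within $n^{2n}$ steps is at most
$$\big(e^{n^3/2}+n^{2n}e^{3n}\big)\,e^{-n^4/200}=O(1/n).\qquad∎$$

## 5.3. Stationary Distribution Accuracy

**Theorem 5.4 (Order One Bias).** *For every Runge–Kutta method there is a constant $c>0$ with the following property. For all large $n$, the potential (5.2) satisfies*
$$\pi(\cos x_1)\ge0.9,\qquad\pi_\tau(\cos x_1)=O(1/n),$$
*for every step size $\tau\in[n^{-cn},n^{-C_0}]$ and every invariant probability measure $\pi_\tau$ of the method.*

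*Proof.* The first bound is Lemma 5.1. Take $c=1/(2m)$, with $m$ from Theorem 4.3. Then
$$\tau^{-m}/N\le n^{1-n/2}\le n^{-2}.\tag{5.7}$$
Put $\tau'=\gamma\tau$ and $l_*=\lceil2\pi N/(J\tau'^{\,m+1})\rceil$. For large $n$ we have $2\le l_*\le n^{2n}$.

Let $(X_l)$ be the chain started from $\pi_\tau$ and lifted to $\mathbb R^n$, with $X_0\in\mathcal T$ whenever $\mathcal W(X_0)\le n^3$. Let $(\Theta_l)$ be the same Runge–Kutta method on the line, started at $\theta(X_0)$, with step size $\tau'$, noise $\gamma^{-1/2}D\theta\cdot\zeta_i$, and force
$$-V'(\theta)-(B/N)\sin(\theta/N).$$
Apply the linear form $\theta$ to (2.3), and use (5.3) and $D\theta\perp D\mathcal W$. This shows that $\theta(X_l)=\Theta_l$ as long as all stages remain in $\mathcal T$. By Lemmas 5.2 and 5.3, this holds for all $l\le l_*$ with probability $1-O(1/n)$.

The second term of the force changes the output of one step by $O(\tau/N)$. The function $F=F_{\tau'}$ has bounded derivative. So (4.6) and (5.7) show that $F(\Theta_{l+1})-F(\Theta_l)$ has conditional mean
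$$J\tau'^{\,m+1}+O(\tau^{m+2}+\tau/N)=J\tau'^{\,m+1}\big(1+O(1/n)\big).$$
Its conditional variance is $O(\tau)$. Up to step $l_*$, the martingale part of $F(\Theta_l)$ therefore has $L^2$ norm
$$O\big(\sqrt{\tau l_*}\big)=O\big(\sqrt{N\tau^{-m}}\big)=O(N/n).$$
Since $F(\theta)-\theta$ is bounded, we conclude that
$$\mathbb E\left|\frac{\Theta_l-\Theta_0}N-\frac{2\pi l}{l_*}\right|=O(1/n),\qquad0\le l\le l_*.$$

In $\mathcal T$ we have $x_1=\theta/N+O(1/n)$, by (5.1). So the slowest gear makes one full turn at nearly constant speed. By stationarity on the torus,
$$\pi_\tau(\cos x_1)=\frac1{l_*}\sum_{l=0}^{l_*-1}\mathbb E\cos (X_l)_1=\frac1{l_*}\sum_{l=0}^{l_*-1}\mathbb E\cos\Big(\frac{\Theta_0}N+\frac{2\pi l}{l_*}\Big)+O(1/n).$$
The last sum vanishes. ∎

**Corollary 5.5 (Exponential Gap).** *Fix a Runge–Kutta method, let $n$ be large, and consider (1.1) with the potential (5.2) and $f=\cos x_1$.*

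1. *The walk (2.1) with $h=2\pi n^{-10}$ makes $O(n^{21})$ jumps per unit time on average. From every initial point, its weak error is $O(n^{-4})$ at all times.*
2. *For every $\tau\in[n^{-cn},n^{-C_0}]$, the weak error of the Runge–Kutta method exceeds $0.8$ for some initial point and some time.*

*Proof.* For the first claim, place the grid through the initial point. Apply Theorem 3.6 with $K=Cn^6$, $\kappa=n$, $d=h\sqrt n$ and $H=O(n^5)$. The total jump rate is $O(n/h^2)$.

For the second claim, start both the method and the SDE from $\pi_\tau$. The numerical expectation stays equal to $\pi_\tau(f)$, while the exact one converges to $\pi(f)$. Now use Theorem 5.4. ∎

**Remark 5.6.** The upper limit on $\tau$ is a matter of units. After space is stretched by the factor $n^{C_0/2}$, the potential satisfies Assumption 3.1 with $K=1$. The method then fails for every step size between $n^{C_0-cn}$ and $1$.

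# Chapter 6. Conclusion

For self-adjoint diffusions, the two kinds of discretization behave very differently at long times. The truncation error of the reversible walk consists of a flux and a change of clock. Entropy dissipation controls the first and analyticity controls the second, and neither estimate involves the relaxation time. The truncation error of a Runge–Kutta method can instead act as a nonconservative force, and a smooth landscape in dimension $n$ can multiply that force by $n^{n-1}$.

The results have the following limits.

- They concern discretization error. Theorem 3.6 does not make a slowly mixing diffusion fast to sample. In our example the bias builds up over a time polynomial in $N$ and $1/\tau$, which is exponentially long in $n$. We have not optimized the polynomial exponents.
- Theorem 3.6 requires bounded forces, a lattice decomposition of $M$, and exact detailed balance. It makes no claim about the variants in [BV] that replace energy differences by forces.
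- Theorem 5.4 is a worst-case statement on the torus, for the methods of Definition 2.1. Metropolized integrators [BV2] preserve $\pi$ and lie outside that class. We have not treated methods with random stage times or splitting methods for underdamped dynamics.
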